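# Spin quantum heat engines with optimal local shortcuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a finite-time quantum Otto cycle whose working medium is a $d$-dimensional array of $N$ few-spin cells. Its work strokes are optimized over all local controls of strength $J$ and duration $\tau$. The loss in a stroke is the energy left above the Gibbs state of equal entropy. Whenever the heat capacities at the two ends of the stroke differ, we prove that the smallest loss is of exact order $1+N/(1+J\tau)^d$. An explicit nearest-neighbor protocol without ancillas attains this order. The lower bound per site also holds for interacting spin chains at any temperature. For two-spin $XY$ cells, the resulting engine exceeds the work, power and efficiency of the counterdiabatic engine, even if counterdiabatic driving is free. At a distance $\epsilon$ from the ultimate efficiency, the largest power per cell is of order $J\epsilon^{1/d}$.

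## I. Introduction

The ideal work strokes of a heat engine are infinitely slow, so an engine that delivers power must find a substitute for them. In quantum heat engines the standard substitute is a shortcut to adiabaticity, such as counterdiabatic driving (CD), which reproduces the quantum adiabatic evolution in a finite time [1].

Çakmak and Müstecaplıoğlu [2] applied CD to Otto engines made of one and two spins. They found that the shortcut remains advantageous after its cost is subtracted, and they suggested an extension to many-body media. Later work treated further two-spin engines [3], approximate local CD in many-body systems [4,5], and numerically optimized Ising engines [6]. These works take the quantum adiabatic evolution as the ideal to be approached.

That ideal is not the thermodynamic limit of performance. Unless all levels are rescaled uniformly, an adiabatic stroke ends in a non-thermal state, and collective operations on many copies can lower its energy further [7]. Gelbwaser-Klimovsky, Kopylov and Schaller [8] showed that the Otto efficiency can then approach the value set by the Gibbs states of equal entropy. Their protocol couples many copies directly, so it does not determine how long local interactions need. Bounds on work extraction by finite-time local control have been expressed through entropy densities of subsystems [9,10]. For a product state these densities are independent of the scale, and give back only the limit of Refs. [7,8]. The distance to the Gibbs state has also been studied for particular ramps [11–13].

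In this work we determine the optimal rate at which this limit can be approached, over all local controls. The obstruction turns out to be the heat capacity, which is the variance of the surprisal $-\ln\rho$. This variance is known to govern finite-size corrections in thermodynamics [14,15]. It also obstructs classical codings with short range between random fields of equal entropy [16,17]. We show that it produces an extensive energy loss under every finite-time local quantum evolution, and we construct a drive whose loss has the same order.

Section II defines the controls and the figures of merit. Section III states the general results, and Sec. IV applies them to the two-spin engine of Ref. [2]. Section V concludes. The lower and upper bounds are proved in Appendices A and B.

## II. Preliminaries

### A. Local driving

We set $\hbar=k_B=1$. The medium occupies a cube $\Lambda\subset\mathbb Z^d$ of $N$ sites, whose side is a power of two. Each site carries a cell of dimension $m$, for example $m=4$ for a pair of spins. We consider two kinds of initial and final Hamiltonians $H_i,H_f$.

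- In an *array*, each is a sum of identical single-cell terms.
- In a *chain*, $d=1$ and each is the restriction to $\Lambda$ of a translation-invariant finite-range interaction.

A stroke is generated by $H(t)=H_0(t)+H_c(t)=\sum_Z h_Z(t)$, where $H_c$ is the control, $H(0)=H_i$ and $H(\tau)=H_f$. We require only that $h_Z$ act on a set $Z$ of diameter at most a fixed $r\ge1$, and that for every site $x$
$$\sum_{Z\ni x,\ |Z|>1}\|h_Z(t)\|\le J .\tag{1}$$
Single-cell terms are unrestricted. This class includes the drives of Ref. [2] applied to each cell, and finite-range approximations to many-body CD.

### B. Quantum Otto cycle

The medium thermalizes with Hamiltonian $H_i$ at temperature $T_1$ and is then expanded to $H_f$. It next thermalizes at $T_2<T_1$ and is compressed back to $H_i$. As in Ref. [2], thermalization is complete and its duration is neglected, so a cycle lasts $2\tau$.

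Consider the expansion. It starts in the Gibbs state $\rho$ and ends in $\rho_\tau=U\rho U^\dagger$. Let $\rho_*$ be the Gibbs state of $H_f$ with the same entropy per cell as $\rho$. We assume that it exists, at a temperature $0<T_*<\infty$. Let $C_i,C_f>0$ be the heat capacities per cell of $\rho$ and $\rho_*$. For chains, these densities refer to the limit $N\to\infty$.

The *excess energy* of the stroke is
$$\Phi=\mathrm{Tr}\,H_f(\rho_\tau-\rho_*)=T_*\big[D(\rho_\tau\|\rho_*)+S(\rho)-S(\rho_*)\big],\tag{2}$$
where $D$ is the relative entropy and $S$ the von Neumann entropy [8]. The entropy difference is zero for arrays and $o(N)$ for chains. We write $\Phi_{\min}$ for the infimum of $\Phi$ over all allowed strokes. The same definitions apply to the compression, with $H_i$ and $H_f$ exchanged.

### C. Performance of the engine

Let $W_S$, $Q_S$ and $\eta_S=W_S/Q_S$ be the work output, absorbed heat and efficiency that would result if both strokes ended in their states $\rho_*$. We assume $0<W_S<Q_S$. If the expansion and compression have excess energies $\Phi_2$ and $\Phi_4$, energy balance gives
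$$W=W_S-\Phi_2-\Phi_4,\qquad \eta_S-\eta=\frac{\Phi_2+(1-\eta_S)\Phi_4}{Q_S-\Phi_4},\qquad P=\frac{W}{2\tau}.\tag{3}$$

The net work of the control fields is included in $W$. Reference [2] charges each stroke the additional cost
$$\int_0^\tau \mathrm{Tr}\big[\rho_0(t)\,\dot H_c(t)\big]\,dt,\tag{4}$$
where $\rho_0(t)$ evolves under $H_0(t)$ alone. This cost vanishes for the protocol constructed below, so Eq. (3) also gives its performance in the convention of Ref. [2]. The resource that limits the engine is the product $J\tau$.

## III. Many-spin working medium

**Theorem 1 (arrays).** If $C_i\ne C_f$, there are constants $c,c'>0$, independent of $N$, $J$ and $\tau$, such that
$$c\left[1+\frac{N}{(1+J\tau)^d}\right]\le\Phi_{\min}\le c'\left[1+\frac{N}{(1+J\tau)^d}\right].\tag{5}$$
The upper bound also holds when $C_i=C_f$. It is attained with nearest-neighbor couplings, without ancillas, and with zero cost (4).

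**Theorem 2 (interacting chains).** If $C_i\neq C_f$, there is a constant $c>0$, independent of $J$ and $\tau$, such that
$$\liminf_{N\to\infty}\frac{\Phi_{\min}}N\ge\frac{c}{1+J\tau}.\tag{6}$$

Theorem 2 needs no assumption about gaps, criticality or integrability.

The two sides of Eq. (5) have a simple interpretation. In a region of $n$ cells the surprisal fluctuates by about $\sqrt{C_in}$ before the stroke. A thermal output would need fluctuations of about $\sqrt{C_fn}$. A unitary preserves the spectrum, so the difference must pass through the boundary of the region. This is impossible once the region is much larger than the light cone, and every such region contributes a constant to the relative entropy. Conversely, a block of side $L\sim J\tau$ has just enough time to be compressed reversibly and decompressed into the target distribution. We show that this can be done with a bounded loss for the whole block.

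**Corollary.** Consider an array whose heat capacities differ in at least one of the two strokes, in the limit $N\to\infty$. As $J\tau\to\infty$, the best efficiency satisfies
$$\eta_S-\eta=\Theta\big((J\tau)^{-d}\big).\tag{7}$$
As $\epsilon\to0$, the largest power per cell among engines with $\eta\ge\eta_S-\epsilon$ is
$$P/N=\Theta\big(J\epsilon^{1/d}\big).\tag{8}$$

*Proof.* The quantities $W_S$ and $Q_S$ are proportional to $N$, and the two strokes can be optimized independently. Equations (3) and (5) therefore give Eq. (7). Efficiency $\eta_S-\epsilon$ thus requires $J\tau$ of order at least $\epsilon^{-1/d}$, and that order suffices. Since $W/N$ tends to $W_S/N>0$, Eq. (8) follows. ∎

The geometry of the medium therefore fixes the trade-off between power and efficiency. Halving the efficiency deficit costs a factor of order $2^{1/d}$ in power, so higher-dimensional arrays approach the limit much more cheaply.

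## IV. Two-spin engine

We now take each cell to be the working medium of Ref. [2],
$$(1+\gamma)\sigma_x^a\sigma_x^b+(1-\gamma)\sigma_y^a\sigma_y^b+h(\sigma_z^a+\sigma_z^b),\tag{9}$$
with $h$ varied between $h_i$ and $h_f$. Its levels are $\pm2$ and $\pm2f$, where $f=\sqrt{h^2+\gamma^2}$. We assume $f_i,f_f\ne1$, so that $T_*$ exists.

This is the spectrum of two independent two-level modes with half-gaps $1+f$ and $|1-f|$. A mode whose half-gap is $xT$ has energy $-xT\tanh x$. Its entropy and heat capacity are
$$s(x)=\ln(2\cosh x)-x\tanh x,\qquad c(x)=x^2\,\mathrm{sech}^2x .\tag{10}$$

**Proposition.** At every temperature, $C_i=C_f$ if and only if $f_f=f_i$ or $f_f=1/f_i$.

*Proof.* The function $s(x)$ is strictly decreasing, and $dc/ds=2x\tanh x-2$ is strictly increasing in $x$. Hence $c$ is a strictly concave function of $s$. At fixed total entropy, the total heat capacity therefore determines the unordered pair of values of $x$. The pairs at the two ends agree exactly when the ratios $|1-f|/(1+f)$ agree. This is the stated condition. ∎

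This settles the model completely. In the two exceptional cases the spectra are proportional, and a single-cell unitary gives $\Phi=0$. In all other cases Eq. (5) holds.

In those other cases CD is not optimal. It preserves the populations of each cell, so it cannot turn the cell into a Gibbs state with a different heat capacity. Its excess energy is a positive multiple of $N$, however slow or strong the drive is. By Eqs. (3) and (5), once $N$ and $J\tau$ exceed fixed thresholds, the collective shortcut delivers strictly more work, power and efficiency than $N$ cost-free CD engines with the same cycle time.

As an example we use the parameters of Ref. [2]: $\gamma=0.7$, $h_i=0.5$, $h_f=0$, $T_1=10$ and $T_2=1$. Equating entropies with Eq. (10) gives $T_*\approx9.26$ after the expansion and $T_*\approx0.99$ after the compression. The mode energies then give the following values.

| | Work per cell | Efficiency |
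|---|---|---|
| CD at zero cost | $0.076$ | $0.053$ |
| Collective shortcut, $N,J\tau\to\infty$ | $0.091$ | $0.063$ |

Both figures of merit rise by about one fifth.

The same concavity applies to the Ising chain $\sum_j(2\sigma_x^j\sigma_x^{j+1}+h\sigma_z^j)$, whose modes have half-gaps $\sqrt{4+h^2-4h\cos k}$. For $h_f=0$ the band is flat, so Jensen's inequality gives $C_i<C_f$ for every $h_i\ne0$. Theorem 2 then excludes a lossless local stroke at every temperature, whether or not the critical point is crossed.

## V. Conclusion

We have found the order of the smallest loss in a work stroke of a spin array, simultaneously in the size of the medium, the stroke time and the control strength. The result covers all local protocols. For the two-spin $XY$ engine it gives an improvement over ideal counterdiabatic driving, and shows that no local control approaches the ultimate efficiency at a faster rate.

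Our constants are not optimized, and the construction establishes a scaling law rather than a small-scale experimental design. For interacting chains we have proved only the lower bound. A matching protocol for such chains remains open, as does the optimal rate when $C_i=C_f$ but the spectra differ.

## Appendix A: Lower bound on the excess energy

For a cube $B$ and an integer $\ell>r$, let $B^+$ and $B^-$ be $B$ enlarged and shrunk by $\ell$ sites on every side. Let $B^{++}=(B^+)^+$. A set written as a subscript on $\rho$, $\rho_\tau$, $\rho_*$ or $\omega$ denotes the reduced state.

### 1. Factorization of the propagator

We use the Lieb–Robinson bound in the following form, which allows arbitrary on-site terms [18]. Let a Hermitian operator $O$ on a set $X$ evolve, forward or backward, for a time at most $\tau$. It is then within $c_0|X|\|O\|e^{vJ\tau-\mu\ell}$ of a Hermitian operator supported within distance $\ell$ of $X$. The constants depend only on $d$ and $r$.

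The next consequence is standard [19].

**Lemma 1.** Let $V$ be $U$ or $U^\dagger$, and let $B^+\subset\Lambda$. There are unitaries $V_B$, $V_{B^c}$ and $Y$, supported on $B$, $B^c$ and $B^+\setminus B^-$, with
$$\|V-Y(V_B\otimes V_{B^c})\|\le c_1J\tau|B|e^{vJ\tau-\mu\ell}.\tag{A1}$$

*Proof.* Let $H_\partial$ collect the terms that meet both $B$ and $B^c$. Their norms sum to at most $J|B|$. Let $U_0$ be the propagator without them, which factorizes over $B$ and $B^c$. The operator $Y_0(s)=U(\tau,s)U_0(\tau,s)^\dagger$ satisfies $Y_0(\tau)=1$ and
$$\partial_sY_0=iY_0\,U_0(\tau,s)H_\partial(s)U_0(\tau,s)^\dagger .$$
Localize each evolved term to within distance $\ell-r$ of its support. The resulting generator is supported on $B^+\setminus B^-$ and defines $Y$. Duhamel's formula gives Eq. (A1). The operator $U^\dagger$ is the propagator of $-H(\tau-t)$, so the same proof applies to it. ∎

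### 2. Tails of the surprisal

Let $\omega$ have eigenvalues $\lambda_j$. Let $X_\omega$ be the sum of two independent random variables. The first equals $-\ln\lambda_j$ with probability $\lambda_j$, and the second is exponential with mean one. Then
$$\Pr(X_\omega\le x)=\sum_j(\lambda_j-e^{-x})_+=\max_{0\le \Pi\le1}\mathrm{Tr}\,\Pi(\omega-e^{-x}).\tag{A2}$$
Define $G_\omega(w)=\inf_x\Pr(|X_\omega-x|>w)$, which depends only on the spectrum. Write $\omega\asymp_\kappa\omega'$ if $e^{-\kappa}\omega'\le\omega\le e^\kappa\omega'$.

**Lemma 2.**

(a) $|G_\omega(w)-G_{\omega'}(w)|\le\|\omega-\omega'\|_1$.

(b) $G_{\omega\otimes\chi}(w)\ge G_\omega(w)$ for every state $\chi$.

(c) If $\omega\asymp_\kappa\omega'$, then $G_\omega(w)\ge e^{-\kappa}G_{\omega'}(w+\kappa)$.

*Proof.* By Eq. (A2), the two distribution functions differ by at most $\frac12\|\omega-\omega'\|_1$, which gives (a). Tensoring with $\chi$ adds an independent variable to $X_\omega$, and conditioning on that variable gives (b). Under the hypothesis of (c), the ordered eigenvalues agree within a factor $e^{\kappa}$. Each weight thus changes by at most that factor, and each surprisal by at most $\kappa$. ∎

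### 3. Gibbs states

For either end of the stroke, let $g_X$ be the Gibbs state of the terms contained in $X$, at the corresponding inverse temperature $\beta$. The following properties hold uniformly in $N$, for cubes larger than the interaction range.

**(G1)** $g_\Lambda\asymp_\kappa g_B\otimes g_{B^c}$ for a constant $\kappa$.

**(G2)** For $\nu$ cubes at mutual distances at least $\ell$, the joint marginal of $g_\Lambda$ is at most $(1+c_2e^{-\mu'\ell})^\nu$ times the product of their marginals.

**(G3)** The partition function satisfies $\ln Z_B(\beta)=|B|\psi(\beta)+O(1)$, locally uniformly in $\beta$. Here $\psi$ is analytic and $C=\beta^2\psi''$.

For arrays all three are immediate, with $\kappa=c_2=0$.

For chains, Araki [20] proved that $\psi$ is analytic. He also proved that $e^{-\beta H_{XX'}/2}e^{\beta(H_X+H_{X'})/2}$ and its inverse are uniformly bounded for adjacent intervals $X,X'$. This gives (G1). The $O(1)$ error in (G3) follows because cutting a chain changes $\ln Z$ by a bounded amount.

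Bluhm, Capel and Pérez-Hernández [21] proved the following for the Gibbs state $\omega$ of a translation-invariant finite-range chain. If $X$ and $X'$ are the parts to the left and right of a gap of length $\ell$, then
$$\|(\omega_X\otimes\omega_{X'})^{-1}\omega_{XX'}-1\|\le c_2e^{-\mu'\ell}.$$
Hence $\omega_{XX'}\le(1+c_2e^{-\mu'\ell})\,\omega_X\otimes\omega_{X'}$. Iterating over the gaps gives (G2).

We next estimate $G_{g_B}$. For $u<1$,
$$\mathbb E\,e^{uX_{g_B}}=\frac{Z_B(\beta(1-u))}{(1-u)\,Z_B(\beta)^{1-u}} .$$
Put $\xi=(X_{g_B}-|B|s)/\sqrt{|B|}$, where $s=\psi-\beta\psi'$. Let $a\to\infty$ with $a^2/|B|\to0$. By (G3), $a^{-2}\ln\mathbb E\,e^{au\xi}\to Cu^2/2$ for every real $u$.

The Gärtner–Ellis theorem [22] then shows that $\Pr(\xi>a)$ and $\Pr(\xi<-a)$ both equal $\exp[-(1+o(1))a^2/2C]$. Any interval of half-width $a$ misses one of these two tails. Therefore
$$G_{g_B}\big(a\sqrt{|B|}\big)=\exp\big[-(1+o(1))\,a^2/2C\big].\tag{A3}$$

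Let $g^<$ and $g^>$ be the Gibbs families with the smaller and larger heat capacity, $C_<$ and $C_>$. Fix $\theta\in(C_</C_>,1)$. By Eq. (A3), we can fix a large $a$, and then $n_0$ and $\delta>0$, such that
$$e^{-\kappa}G_{g^>_{B'}}(w+\kappa)-e^{\kappa}G_{g^<_B}(w-\kappa)\ge\delta,\qquad w=a\sqrt{|B|},\tag{A4}$$
whenever $|B|\ge n_0$ and $\theta|B|\le|B'|\le|B|$.

### 4. Proof of the lower bounds

Let $B$ have side $A'\ell$, where the integer $A'$ satisfies $(1-2/A')^d\ge\theta$. Then $|B^-|\ge\theta|B|$. Take $\ell=\lceil A(1+J\tau)\rceil$. For a sufficiently large constant $A$, the following hold uniformly in $J\tau$:

- $|B|\ge n_0$;
- the error in Eq. (A1), for both $B$ and $B^+$, is at most $\varepsilon=\delta/12$;
- $c_2e^{-\mu'\ell}\le\delta^2/16$.

Assume $B^{++}\subset\Lambda$. If $C_i<C_f$, set $(V,\omega,\omega')=(U,\rho,\rho_*)$. Otherwise set $(V,\omega,\omega')=(U^\dagger,\rho_*,\rho)$. In both cases $\omega=g^<_\Lambda$ and $\omega'=g^>_\Lambda$. Define
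$$\Delta=\|(V\omega V^\dagger-\omega')_{B^+}\|_1,\qquad \mathcal E(\cdot)=\mathrm{Tr}_{B^c}(Y^\dagger\cdot Y),$$
with $Y$ from Lemma 1.

The output of $\mathcal E$ depends only on the marginal on $B^+$. Together with Lemma 1, this gives
$$\|V_B\omega_BV_B^\dagger-\mathcal E(\omega')\|_1\le\Delta+2\varepsilon .$$
The channel $\mathcal E$ does not act on $B^-$. By (G1), $\mathcal E(\omega')\asymp_\kappa g^>_{B^-}\otimes\chi$ for some state $\chi$, and $\omega_B\asymp_\kappa g_B^<$. Lemma 2 now yields
$$e^\kappa G_{g_B^<}(w-\kappa)\ \ge\ G_{\omega_B}(w)\ \ge\ e^{-\kappa}G_{g^>_{B^-}}(w+\kappa)-\Delta-2\varepsilon .$$
By Eq. (A4), $\Delta\ge\delta-2\varepsilon$.

If $V=U$, then $\Delta\le\|(\rho_\tau-\rho_*)_{B^{++}}\|_1$. If $V=U^\dagger$, then $\Delta=\|[U^\dagger(\rho_*-\rho_\tau)U]_{B^+}\|_1$. In this case Lemma 1, applied to $U$ and the cube $B^+$, gives $\Delta\le\|(\rho_\tau-\rho_*)_{B^{++}}\|_1+4\varepsilon$. In either case,
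$$\|(\rho_\tau-\rho_*)_{B^{++}}\|_1\ge\delta/2 .$$
By Pinsker's inequality, the relative entropy on $B^{++}$ is at least $\delta^2/8$.

Place $\nu=\lfloor N^{1/d}/((A'+5)\ell)\rfloor^d$ translates of $B^{++}$ in $\Lambda$, separated by gaps $\ell$. Restrict both states to their union, which can only decrease $D$. By (G2) and operator monotonicity of the logarithm, replacing the marginal of $\rho_*$ by a product costs at most $\nu\delta^2/16$. Relative entropy with respect to a product state is superadditive. Therefore
$$D(\rho_\tau\|\rho_*)\ge\nu\delta^2/8-\nu\delta^2/16=\nu\delta^2/16 .$$
With Eq. (2), this proves Theorem 2. It also proves the lower bound of Theorem 1 when $\nu\ge1$.

If $\nu=0$, then $N/(1+J\tau)^d$ is bounded, and a constant lower bound suffices. For an array with $N\ge n_0$, Eq. (A4) with $B=B'=\Lambda$ and Lemma 2(a) give $\|\rho_\tau-\rho_*\|_1\ge\delta$. For each of the finitely many smaller $N$, the spectra of $\rho$ and $\rho_*$ differ, because their surprisal variances are $NC_i$ and $NC_f$. The compact unitary orbit of $\rho$ then has positive distance from $\rho_*$. ∎

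## Appendix B: Construction of the optimal shortcut

Let $p$ and $q$ be the single-cell spectra of $\rho$ and $\rho_*$. They are strictly positive and non-uniform, and they have the same entropy $s$. Up to single-cell rotations, the task is to permute strings so that the product law of $p$ becomes close to that of $q$.

The construction combines enumerative coding [23] with a tree in which each node stores most of its bits and passes on a short remainder. The latter idea is adapted from Pătraşcu [24].

Throughout, $n$ is large and $\lambda=\ln n$. "Polylog" means bounded by a fixed power of $\lambda$. We use four standard tools.

**(T1)** Any permutation of the cells of a box of side at most $L$ takes $O(L)$ layers of nearest-neighbor swaps [25].

**(T2)** Suppose an injection and its inverse have Boolean circuits of size $\Sigma$ and depth $\Delta$. The injection can then be computed reversibly in place, with $O(\Sigma)$ workspace cells that start and end in $0$ [26]. By (T1), this takes depth $O(\Delta\Sigma^{1/d}\log\Sigma)$ on the grid.

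**(T3)** Addition, multiplication and division of $j$-bit integers have circuits of size $j(\log j)^{O(1)}$ and depth $(\log j)^{O(1)}$ [27]. Exponentials, and logarithms of factorials of integers up to $n$, can be computed to polylog digits in polylog size [28].

**(T4)** Any unitary on $g$ cells is a product of $m^{O(g)}$ two-cell gates [29].

The *type* $t$ of a string is its vector of letter counts, and $M(t)$ is the number of strings of that type. For a string of length $n$, write $z=(t-np)/\sqrt n$.

**Lemma 3.** Let $n$ be the volume of a cube with side a power of two. There are a set $\mathcal G$ of strings with $p^{\otimes n}(\mathcal G)\ge1-n^{-2}$, an injection $\pi$ on $\mathcal G$, and a nearest-neighbor reversible circuit of depth $O(n^{1/d})$ with $O(n)$ workspace cells. For $x\in\mathcal G$, the circuit maps $x$ to $\pi(x)$ and restores the workspace to $0$. Moreover, on $\mathcal G$,
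$$\ln\frac{p^{\otimes n}(x)}{q^{\otimes n}(\pi(x))}\le O(1+|z|^2),\qquad |z|^2=O(\lambda).\tag{B1}$$

Sections 1 and 2 below prove this lemma. Section 3 removes the workspace.

### 1. Encoding

Bisect the cube repeatedly to obtain a binary tree. A node with $k$ symbols, together with its share of the workspace, occupies a box of side $O(k^{1/d})$. Stop at leaves of size $k_0$, comparable to a sufficiently large fixed power of $\lambda$.

Call the type of a node *$p$-regular* if $|t_a-kp_a|\le\lambda\sqrt k$ for every letter $a$. Call a string $p$-regular if all its nodes are. By Hoeffding's inequality, the other strings have $p$-probability at most $4mn\,e^{-2\lambda^2}$.

Put $\mathcal L_p(y)=-\sum_ay_a\ln p_a$. For $p$-regular types, Stirling's formula gives
$$\ln M(t)=ks+\mathcal L_p(t-kp)-\tfrac{m-1}2\ln k+O\big(1+|t-kp|^2/k\big).\tag{B2}$$
The same statements hold for $q$. Hence there is a constant $c_3$ such that $|\log_2M(t)-ks/\ln2|\le c_3\lambda\sqrt k$ for all $p$- or $q$-regular types. Set
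$$F_k=\big\lfloor ks/\ln2-2c_3\lambda\sqrt k\big\rfloor .$$
Both $F_{k_0}$ and $F_{2k}-2F_k$ are positive. The numbers $F_k$ are the same for $p$ and $q$, because their entropies agree.

Let $\varepsilon=n^{-A}$, with a constant $A\ge2$ to be chosen. By (T3), a fixed circuit computes an integer $R_k(t)$ satisfying
$$\big|\ln R_k(t)-\ln\big(2^{-F_k}M(t)\big)-10\varepsilon(k-1)\big|\le\varepsilon .\tag{B3}$$
This integer has $\Theta(\lambda\sqrt k)$ bits.

We encode the string at a node injectively by three items: its type $t$, a list of $F_k$ *stored bits* at predetermined positions, and a register $0\le u<R_k(t)$.

*Leaves.* Compute the lexicographic rank of the string within its type [23]. It is less than $M(t)\le2^{F_{k_0}}R_{k_0}(t)$. Store its lowest $F_{k_0}$ bits, and let $u$ be the rest. This map and its inverse have polylog size. Groups of polylog many leaves pool their workspace and use it in turn, so this step has polylog depth.

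*Merging.* Let two nodes of size $k$ have data $(t_1,u_1)$ and $(t_2,u_2)$, and put $t=t_1+t_2$. The hypergeometric probability
$$P(t_1|t)=M(t_1)M(t_2)/M(t)$$
is at least $e^{-O(\lambda^2)}$ for regular types, by Eq. (B2). At fixed $t$, we assign to these $t_1$ disjoint intervals $I(t_1|t)\subset[0,1)$ of length at least $e^{-\varepsilon}P(t_1|t)$.

To do so, factor $P(t_1|t)$ into $m-1$ conditional probabilities, one for each free coordinate of $t_1$. Each factor is a ratio of factorials and is at least $P(t_1|t)$. At each stage, evaluate the conditional probability for all $O(\lambda\sqrt k)$ regular values of the next coordinate. Approximate these values from below to $\lceil\lambda^3\rceil$ binary digits, form their prefix sums, and subdivide the current interval accordingly. The total relative error is much smaller than $\varepsilon$.

Let $\alpha$ be the left end of $I(t_1|t)$, and put $f=F_{2k}-2F_k$ and $Z=2^fR_{2k}(t)$. Equation (B3) gives
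$$|I(t_1|t)|\,Z\ge e^{6\varepsilon}R_k(t_1)R_k(t_2).$$
Consequently the integer
$$v=\lceil\alpha Z\rceil+u_1R_k(t_2)+u_2$$
satisfies $v/Z\in I(t_1|t)$. Store its lowest $f$ bits, and pass $t$ and $u=\lfloor v/2^f\rfloor<R_{2k}(t)$ to the parent.

To invert this step, compute the leading digits of $v/Z$ and locate $t_1$ by the same subdivisions. A subtraction and a division then recover $u_1$ and $u_2$.

Both directions have size $\sqrt k\cdot$polylog and polylog depth. Gathering the two registers takes depth $O(k^{1/d})$ by (T1). The computation takes depth $k^{1/(2d)}\cdot$polylog by (T2). For $k\ge k_0$ this is $O(k^{1/d})$, and the required space is $O(k)$. Nodes on one level run in parallel. Summing the geometric series over levels gives total depth $O(n^{1/d})$.

### 2. Conversion at the root

Restrict to root types with $|z|_\infty\le2\sqrt\lambda$. This excludes probability at most $2mn^{-8}$.

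On the hyperplane $\sum_ay_a=0$, both $\mathcal L_p$ and $\mathcal L_q$ are nonzero. Choose an invertible linear map $\mathsf A$ of this hyperplane with $\mathcal L_q\circ\mathsf A=\mathcal L_p$, and a vector $e$ in it with $\mathcal L_q(e)=1$. For a constant $b$, let $t'$ be a type obtained by rounding
$$nq+\mathsf A(t-np)+b(1+|z|^2)\,e\tag{B4}$$
with error $O(1)$. Then $t'$ is $q$-regular, with $|t'-nq|=O(\sqrt{n\lambda})$. For strings $x$ and $y$ of types $t$ and $t'$,
$$\ln\frac{p^{\otimes n}(x)}{q^{\otimes n}(y)}=b(1+|z|^2)+O(1),\qquad \ln\frac{M(t')}{M(t)}=b(1+|z|^2)+O(1+|z|^2).\tag{B5}$$
The second relation follows from Eq. (B2). For large $n$, the implied constants do not depend on $b$.

On the allowed window, the map (B4) has derivative $\mathsf A+o(1)$. Two types with the same $t'$ therefore differ by less than a constant integer $K$ in every coordinate. Thus $t$ is determined by $t'$ and the residues of $t$ modulo $K$. We record these residues as an integer $0\le j<K^m$. To recover $t$, it suffices to test the polylog many types within $O(\lambda)$ of $np+\mathsf A^{-1}(t'-nq)$.

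By Eqs. (B3) and (B5), we can fix $b$ so large that $R_n(t')\ge K^mR_n(t)$. Apply the injection
$$(t,u)\mapsto(t',K^mu+j),$$
leave the stored bits unchanged, and run the $q$-encoder backward. This succeeds whenever the new code word is the encoding of a $q$-regular string. We call that string $\pi(x)$.

It remains to bound the failure probability. By Eq. (B3), there are at most $(1+20n\varepsilon)M(t')$ code words with root type $t'$. By Eq. (B2), this type has $q$-probability at least $n^{-O(1)}$. Irregular strings have superpolynomially small probability, so at least $(1-\varepsilon)M(t')$ strings of this type are $q$-regular. Hence at most $21n\varepsilon M(t')$ code words fail.

Equation (B5) gives $M(t')\le n^{c_4}M(t)$, with $c_4$ independent of $A$. Strings of type $t$ are equally likely and are mapped injectively. The fraction that fails in this step is therefore at most $21n^{1+c_4-A}$. Taking $A=c_4+4$ proves Lemma 3. ∎

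### 3. Borrowing the workspace from the medium

Workspace can be freed by compression, as in algorithmic cooling [30]. We need the following version.

**Lemma 4.** For each $A_1$ there is $\alpha_1>0$ with the following property. A reversible circuit of depth $O(n^{1/d})$ on a cube of $n$ cells, with no workspace, sets at least $\alpha_1n$ prescribed cells to $0$ with probability at least $1-n^{-A_1}$ under $p^{\otimes n}$. The same holds for $q$.

*Proof.* Divide a path through the cube into groups of $g=\lfloor\zeta\ln n\rfloor$ cells, and fix $s<s'<\ln m$. At most $e^{gs'}$ strings of a group have probability at least $e^{-gs'}$. By Hoeffding's inequality, they carry probability at least $1-n^{-c_5}$ for some $c_5>0$. A permutation maps them to strings whose first $\lfloor g(1-s'/\ln m)\rfloor$ letters vanish. By (T4), it needs at most $n^{1/d}$ gates if $\zeta$ is small.

Next, use (T1) to collect these nominally zero cells into sets of $K'$ cells, each drawn from $K'$ different groups. On each set, apply a permutation that sends all strings with at most $j$ nonzero letters to strings beginning with $0$. For fixed $j$ such a permutation exists when $K'$ is large, since the number of these strings grows only polynomially in $K'$.

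Different groups are independent, so the first cell of a set is nonzero with probability $O(n^{-c_5(j+1)})$. A large constant $j$ and a union bound complete the proof. ∎

By Eq. (B1), $p^{\otimes n}(x)\le n^{c_6}q^{\otimes n}(\pi(x))$ on $\mathcal G$, for some constant $c_6$. Take $A_1=c_6+2$. Since $\pi$ is injective, the $q$-circuit of Lemma 4 fails on a converted string with probability at most $n^{-2}$.

Consider a block of side $L$ made of a sufficiently large constant number of cubes of volume $n$. Convert the cubes one at a time, as follows.

1. Apply Lemma 4 to all the other cubes, using the $q$-circuit on those already converted.
2. Route the freed cells into place and apply Lemma 3.
3. Undo the routing and the circuits of Lemma 4.

The total depth is $O(L)$. Except with probability $O(n^{-2})$, every cube is mapped by $\pi$. In the exceptional event, the $q$-surprisal of the output is still $O(n)$.

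The whole circuit is a permutation of the strings of the block, so it preserves their entropy. The relative entropy of its output with respect to the product law of $q$ therefore equals the mean of $\ln[p(\text{input})/q(\text{output})]$. By Eq. (B1) and $\mathbb E|z|^2\le1$, this mean is $O(1)$.

### 4. Proof of the upper bound

Each two-cell gate has a generator of norm at most $\pi$. A layer of gates therefore takes time $O(1/J)$, with smooth pulses that obey Eq. (1).

Keep $H_0=H_i$ during $[0,\tau/2]$ and apply the circuit in this interval. During $[\tau/2,\tau]$, ramp $H_0$ to $H_f$ with the control switched off. The evolution under $H_0$ is a product of single-cell unitaries. It is compensated by working in its rotating frame and adjusting the last layer of the circuit, which does not change any coupling norm.

While the control acts, $\rho_0(t)=\rho$ is constant. The cost (4) is therefore
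$$\mathrm{Tr}\,\rho\,[H_c(\tau/2)-H_c(0)]=0 .$$

Choose $L$ as the largest power of two, not exceeding $N^{1/d}$, for which the circuit fits into time $\tau/2$. Tile $\Lambda$ with such blocks and run them in parallel. Equation (2) gives
$$\Phi=O(N/L^d)=O\big(1+N/(1+J\tau)^d\big).$$
If $N$ or $J\tau$ is below the constant threshold needed for the construction, the same estimate follows from the trivial bound $\Phi=O(N)$ with $H_c=0$. This completes the proof of Theorem 1. ∎

## References

[1] M. V. Berry, J. Phys. A **42**, 365303 (2009).

[2] B. Çakmak and Ö. E. Müstecaplıoğlu, *Spin quantum heat engines with shortcuts to adiabaticity*, arXiv:1812.00969.

[3] B. Çakmak, arXiv:2102.11657.

[4] A. Hartmann, V. Mukherjee, W. Niedenzu, and W. Lechner, arXiv:1912.08689.

[5] A. Orfi and D. Sels, arXiv:2611.36406.

[6] V. R. Arezzo, D. Rossini, G. E. Santoro, and G. Piccitto, arXiv:2611.08025.

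[7] R. Alicki and M. Fannes, Phys. Rev. E **87**, 042123 (2013).

[8] D. Gelbwaser-Klimovsky, W. Kopylov, and G. Schaller, *Cooperative efficiency boost for quantum heat engines*, arXiv:1809.02564.

[9] A. Hokkyo and M. Ueda, arXiv:2608.31001.

[10] Y. Chiba, Y. Yoneta, R. Hamazaki, and A. Shimizu, arXiv:2602.06657.

[11] R. Irmejs, M. C. Bañuls, and J. I. Cirac, arXiv:2505.20042.

[12] T. Shirai, arXiv:2510.13555.

[13] V. M. Sajitha, M. J. Davis, and L. A. Williamson, arXiv:2601.15941.

[14] H. Tajima and M. Hayashi, Phys. Rev. E **96**, 012128 (2017).

[15] K. Korzekwa, C. T. Chubb, and M. Tomamichel, Phys. Rev. Lett. **122**, 110403 (2019).

[16] N. Harvey and Y. Peres, arXiv:math/0309120.

[17] U. Gabor, arXiv:2509.06018.

[18] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

[19] T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006); J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, arXiv:1801.03922.

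[20] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[21] A. Bluhm, Á. Capel, and A. Pérez-Hernández, *Exponential decay of mutual information for Gibbs states of local Hamiltonians*, Quantum **6**, 650 (2022).

[22] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).

[23] T. M. Cover, IEEE Trans. Inf. Theory **19**, 73 (1973). For a reversible implementation, see R. Cleve and D. P. DiVincenzo, arXiv:quant-ph/9603009.

[24] M. Pătraşcu, *Succincter*, Proc. 49th IEEE FOCS, 305 (2008).

[25] N. Alon, F. R. K. Chung, and R. L. Graham, SIAM J. Discrete Math. **7**, 513 (1994).

[26] C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[27] A. Schönhage and V. Strassen, Computing **7**, 281 (1971); J. H. Reif and S. R. Tate, SIAM J. Comput. **19**, 912 (1990).

[28] R. P. Brent and P. Zimmermann, *Modern Computer Arithmetic* (Cambridge University Press, 2010).

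[29] A. Muthukrishnan and C. R. Stroud, Phys. Rev. A **62**, 052309 (2000).

[30] L. J. Schulman and U. V. Vazirani, Proc. 31st ACM STOC, 322 (1999).
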